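\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Yr}{Y_{\rm reg}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{exem}{Example}[section]
\newenvironment{demo}{\noindent{\it Proof.--}\ }{\hfill$\square$\medskip}

\begin{document}
\title{Small-scale noise and the momentum flux\\ of jets and vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A two-dimensional fluid stirred at small scales builds up large jets and
vortices. The theory of their profiles rests on a closure: the momentum flux
should equal $\eps/U'$, where $\eps$ is the injected power and $U'$ the mean
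shear. When is this law true? We study the question for the Euler equation
linearised at a stable profile, with a friction $\alpha\to0$ and a random force
of wave number $K\to\infty$. For $\alpha K\to0$, we prove the law, in the sense
of distributions, for monotone shears and vortices and for symmetric jets. For
$\alpha K\to\infty$ we find another limit, which is zero if the force is
isotropic. We also show that the law is false in general, whatever the order of
the two limits: for an asymmetric jet with an isotropic force and
$\alpha K\to0$, the flux diverges like $K$.
\end{abstract}

\section*{Introduction}

In two dimensions, turbulence carries energy towards the large scales. If the
friction $\alpha$ is weak, the energy accumulates in a jet or a vortex. This
mean flow $U(y)$ is maintained by the force $-\tau'(y)$, where $\tau=\E(uv)$ is
the correlation of the two components of the fluctuating velocity. The function
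$\tau$ is called the momentum flux, or Reynolds stress. To predict $U$, one has
to express $\tau$ in terms of $U$.

Laurie, Boffetta, Falkovich, Kolokolov and Lebedev \cite{LBFKL} obtained such an
expression, for vortices, by dropping the pressure term and the cubic terms from
the energy balance. For a parallel flow it reads
\begin{equation}\label{law}
\tau(y)=\frac{\eps(y)}{U'(y)}~.
\end{equation}
It says that the power given to the fluctuations passes to the mean flow at the
place where it is injected. The universal vortex profile of \cite{LBFKL} and
the jet profiles of \cite{WB1,WB2} are deduced from it. See \cite{FH} for a
numerical test and \cite{FGS} for a recent review.

The usual framework for (\ref{law}) is the quasi-linear model \cite{BNT}: the
fluctuations solve the Euler equation linearised at $U$, with a friction
$\alpha$ and a random force of wave number $K$. Woillez and Bouchet \cite{WB1}
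asked for a justification of (\ref{law}) and for its range of validity. For a
uniform shear the model can be solved exactly. Srinivasan and Young \cite{SY}
found in this way that an isotropic force gives no flux at all; see Frishman
\cite{Fr} for the comparison with (\ref{law}). Kolokolov and Lebedev \cite{KL}
derived (\ref{law}) by treating the vorticity as a passive scalar. For a general
profile, Woillez and Bouchet \cite{WB1,WB2} derived it by a formal expansion at
a fixed direction of the wave vector, and found the same answer for both orders
of the limits $\alpha\to0$ and $K\to\infty$. We know of no proof when the mean
vorticity has a non-zero gradient.

The difficulty comes from the wave vectors which are almost perpendicular to the
flow. They receive a fraction $1/K$ of the power, but the shear amplifies their
energy by a factor $K^2$ and turns them into waves as large as the domain. No
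local approximation applies to these waves.

Our answer has three parts. All of them hold away from the critical and boundary
levels of $U$, as $\alpha\to0$ and $K\to\infty$.
\begin{enumerate}
\item For every stable profile, if $\alpha K\to0$, the relation $U'\tau=\eps$
holds {\it after summation over the streamlines which have the same velocity}
(Theorem \ref{th:sum}). This proves (\ref{law}) for monotone profiles. If
$\alpha K\to\infty$, an explicit term must be subtracted from $\eps$, so the two
limits do not commute in general.
\item If the force avoids the directions almost perpendicular to the flow, then
$\tau'\to(\eps/U')'$ for every stable profile, with no relation between $\alpha$
and $K$ (Theorem \ref{th:local}). This is the situation computed in \cite{WB1}.
\item Otherwise, two distant streamlines with the same velocity can exchange
momentum at a rate proportional to $K$ (Theorem \ref{th:res}). For a single jet
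satisfying the Rayleigh--Kuo condition, with an isotropic force and
$\alpha K\to0$, {\it the law holds if and only if the jet is symmetric}
(Corollary \ref{co:jet}).
\end{enumerate}
The exchange term has the structure of the resonant collision term in the
kinetic theory of point vortices \cite{DO,CL}, which also vanishes for monotone
profiles.

The proof of the first part does not follow the amplified waves. With each
function $F$ of the velocity we associate a trace class operator $B_F$, which
solves an exact commutator equation. The large terms then cancel identically,
and only a weak limit of the covariance remains to be found.

Let us state the scope of these results. The profile is given, the fluctuations
are linear and inviscid, and the convergence is that of distributions. We do not
derive the quasi-linear model from the nonlinear equation, and we do not compute
the crossover $\alpha K\to{\rm const}$.

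\bigskip
\centerline{\bf Contents}
\begin{itemize}
\item Section \ref{s:gen} gives the model and an exact trace formula for $\tau$.
\item Section \ref{s:ex} lists the main examples, and Section \ref{s:noise}
describes the noise.
\item Section \ref{s:sum} proves the summed law.
\item Section \ref{s:several} separates the streamlines of equal velocity.
\item Two appendices contain the spectral theory and the scattering theory which
we need.
\end{itemize}

\section{A trace formula for the flux}\label{s:gen}
{\it\small We write the flux in terms of the stationary covariance, and then
construct the operators $B_F$. Nothing in this section is asymptotic.}

\subsection{The model}
Let $x\in\R/2\pi\Z$ and $y\in Y$. We consider the equation
\begin{equation}\label{model}
\pa_t\zeta+U(y)\pa_x\zeta+Q(y)\pa_x\psi+\alpha\zeta=f,\qquad
\Delta\psi=\zeta,\qquad (u,v)=(-\pa_y\psi,\pa_x\psi),
\end{equation}
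with $0<\alpha\le1$ and $\psi=0$ on $\pa Y$. For $k\ge1$, put
\[ G_k=(k^2-\pa_y^2)^{-1},\qquad L_k=U-QG_k \]
on $L^2(Y)$, with Dirichlet conditions if $\pa Y\neq\emptyset$. The Fourier
coefficients in $x$ satisfy $\pa_t\zeta_k+ikL_k\zeta_k+\alpha\zeta_k=f_k$.
The following assumptions hold throughout.
\begin{enumerate}
\item $Y$ is the circle $\R/\ell\Z$, or a closed arc of it of length at most
$\ell/2$ (a channel).
\item $U$ and $Q$ are smooth and real, and $U$ has finitely many critical points.
\item The flow is {\it stable}: $M:=\sup_{k\ge1,\,t\in\R}\|e^{itL_k}\|<\infty$.
\item The force $f$ is real, centred, Gaussian, homogeneous in $x$ and white in
time, with $f_0=0$. We write $\E\,|f_k(t)\rangle\langle f_k(s)|=\delta(t-s)C_k$.
The operators $C_k$ are specified in Section \ref{s:noise}. They have finite
rank, and only finitely many are non-zero.
\end{enumerate}
The sets of {\it regular values} and of {\it regular points} are
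\[ {\cal R}=\R\setminus U\big(\{U'=0\}\cup\pa Y\big),\qquad \Yr=U^{-1}({\cal R}). \]
Both have a finite complement.

We denote by $\|\cdot\|_1$ and $\|\cdot\|_2$ the trace and Hilbert--Schmidt
norms, and by $O_1(\cdot)$ a bound in trace norm. Test functions are real.
Constants do not depend on $k,K,\alpha$, unless $k$ is said to be fixed. We often
omit the index $k$. We will use the elementary facts
\begin{equation}\label{G}
\|G\|\le k^{-2},\qquad \|\pa_yG^{1/2}\|\le1,\qquad
0\le G(y,y')\lesssim k^{-1}e^{-kd(y,y')},\qquad \|G\|_1\lesssim k^{-1}.
\end{equation}
For a smooth function $\chi$,
\begin{equation}\label{comm}
[G,\chi]=G(\chi''+2\chi'\pa_y)G,\qquad
\|[G,\chi]\|_1\lesssim k^{-2}\|\chi\|_{C^2}.
\end{equation}

\subsection{The covariance}
The stationary solution of (\ref{model}) has the covariances
\[ \Pi_k=\E\,|\zeta_k\rangle\langle\zeta_k|
=\int_0^\infty e^{-2\alpha t}e^{-iktL}C_ke^{iktL^*}dt~. \]
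They solve the Lyapunov equation $ik(L\Pi-\Pi L^*)=C-2\alpha\Pi$. Hence, if we
put $\mathfrak d B=BL-L^*B$, every bounded operator $B$ satisfies
\begin{equation}\label{lyap}
ik\tr\big((\mathfrak dB)\Pi\big)=\tr\big(B(C-2\alpha\Pi)\big).
\end{equation}
The flux $\tau=\E(uv)$ depends on $y$ only, and vanishes on $\pa Y$. Since
$v\zeta=\frac12\pa_x(v^2-u^2)-\pa_y(uv)$, we have $-\tau'=\E(v\zeta)$. Using
$v_k=-ikG\zeta_k$ and grouping $k$ with $-k$, we get, for $\chi\in C^\infty(Y)$,
\begin{equation}\label{flux}
\int_Y\chi'\tau\,dy=\sum_{k\ge1}\tau_k(\chi),\qquad
\tau_k(\chi)=ik\tr\big([G,\chi]\Pi_k\big).
\end{equation}

\subsection{A commutator equation}
By the theorem of Sz.-Nagy \cite{SN}, a bounded group on a Hilbert space is
similar to a unitary group. So $L_k$ is similar to a self-adjoint operator, and
has a functional calculus. The spectra of $U$ and of all the $L_k$ lie in a fixed
compact interval. Given $F\in C^\infty(\R)$, we cut it off outside a
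neighbourhood of that interval, and write $F(c)=\int\hat F(s)e^{isc}ds$. Then
$F(L)=\int\hat F(s)e^{isL}ds$ is bounded uniformly in $k$. Define
\[ B_F=\int\hat F(s)B^s\,ds,\qquad B^s=i\int_0^se^{i(s-r)U}Ge^{irL}dr~. \]

\begin{lemm}\label{le:B}
We have
\begin{equation}\label{B}
QB_F=F(U)-F(L),\qquad B_FL-UB_F=GF(L)-F(U)G,\qquad \mathfrak dB_F=[G,F(U)].
\end{equation}
Moreover $\|B_F\|\lesssim k^{-2}$ and $B_F=F'(U)G+O_1(k^{-2})$. The constants are
bounded by a $C^N$ norm of $F$, with $N$ fixed.
\end{lemm}
\begin{demo}
Integrating the $r$-derivatives of $e^{i(s-r)U}e^{irL}$ and of
$e^{i(s-r)U}Ge^{irL}$ gives
\[ QB^s=e^{isU}-e^{isL},\qquad B^sL-UB^s=Ge^{isL}-e^{isU}G~. \]
The first two identities follow. The third one follows from them, because
$L^*=U-GQ$. Clearly $\|B^s\|\le M|s|k^{-2}$. Next, by (\ref{G}) and (\ref{comm}),
\[ Ge^{irL}-e^{irU}G=[G,e^{irU}]-GQB^r=O_1\big((1+r^2)k^{-2}\big). \]
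So $B^s=ise^{isU}G+O_1((1+|s|^3)k^{-2})$, and we integrate against $\hat F$.
\end{demo}

From (\ref{lyap}), (\ref{flux}) and (\ref{B}), we obtain the trace formula
\begin{equation}\label{exact}
\int_YF'(U)\,U'\tau\,dy=\sum_{k\ge1}\tr\big(B_F(C_k-2\alpha\Pi_k)\big).
\end{equation}

\section{Examples}\label{s:ex}
{\it\small Jets and vortices both fit into (\ref{model}), and the classical
stability criteria imply Assumption 3.}

\subsection{Shear flows and jets}
For the flow $(U(y),0)$ on the $\beta$-plane, $\zeta$ is the vorticity of the
fluctuation and $Q=\beta-U''$. The Euler equation is the case $\beta=0$.

\subsection{Vortices}
Take a circular flow in an annulus, with angular velocity $\Omega(r)$ and
vorticity $\bar\omega(r)$. Put $x=\theta$ and $y=-\log r$, and let $\zeta$ be
$r^2$ times the vorticity of the fluctuation. We get (\ref{model}) with
$U=\Omega$ and $Q=-r\bar\omega'(r)$. The law (\ref{law}) then says that
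$r\Omega'(r)\E(u_ru_\theta)$ is the power injected per unit area. This is the
closure of \cite{LBFKL}.

\subsection{Stability}
If $Q$ does not vanish (the Rayleigh--Kuo condition), then $e^{itL}$ preserves
$\int|\zeta|^2/|Q|$, and Assumption 3 holds. If $U-c_0=wQ$, with $c_0$ constant
and $w$ smooth, then $e^{itL}$ preserves $\langle(w-G)\zeta,\zeta\rangle$. So
Assumption 3 also holds if $w<0$ on $Y$, or if $w>1$ on $Y$ (Arnold's
conditions). This covers the Kolmogorov flow $U=\cos my$ with $0<m<1$ and
$\beta=0$.

\section{The small-scale noise}\label{s:noise}
{\it\small The force is the image of a white noise by a semiclassical
pseudodifferential operator, as in \cite{CdV}. It may be inhomogeneous in $y$
and anisotropic.}

\medskip
Let $a(y,\xi,\eta)\in C_c^\infty\big(\R/\ell\Z\times(\R^2\setminus0)\big)$ be
real and invariant under $(\xi,\eta)\mapsto(-\xi,-\eta)$. For $K\ge1$, we take
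\[ f=\ell^{-1/2}\sum_{k\ne0}\ \sum_{l\in(2\pi/\ell)\Z}
e^{ikx}g_{kl}(y)\,\dot w_{kl}(t),\qquad g_{kl}(y)=a(y,k/K,l/K)\,e^{ily}. \]
The $w_{kl}$ are complex Brownian motions with $\E|w_{kl}(1)|^2=1$, independent
apart from the relations $w_{-k,-l}=\overline{w_{kl}}$. The force is
{\it homogeneous} if $a$ does not depend on $y$, and {\it isotropic} if $a$ is
radial in $(\xi,\eta)$. Three functions of $y$ will appear:
\[ \eps=\frac1{4\pi}\int_{\R^2}\frac{a^2\,d\xi\,d\eta}{\xi^2+\eta^2},\qquad
\eps_0=\frac12\int_0^\infty a(y,0,\eta)^2\,\frac{d\eta}\eta,\qquad
\sigma=\frac1{2\pi}\int_0^\infty a(y,0,\eta)^2\,d\eta~. \]
The first one is the limit density of the injected power $\sum_{k\ge1}\tr(G_kC_k)$.
The other two see only the wave vectors perpendicular to the flow. For an
isotropic force, $\eps_0=\eps$.

We have $C_k=A_kA_k^*$, where $A_k$ maps the square summable sequence $(w_l)$ to
$\ell^{-1/2}\sum w_lg_{kl}$. This operator vanishes unless $k\lesssim K$, and
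\begin{equation}\label{A}
\|A_k\|\lesssim1,\qquad \|A_k\|_2^2\lesssim K,\qquad \|2\alpha\Pi_k\|\lesssim1~.
\end{equation}
For the first bound, expand $a$ in a Fourier series in $y$. The third bound
follows from the first and from stability.

If $k$ is fixed and $K$ is large, only the $l$ with $|l|\asymp K$ contribute. An
integration by parts then gives, for $g\in H^1(Y)$,
\begin{equation}\label{Astar}
\|A_k^*g\|\lesssim K^{-1}\|g\|_{H^1}+K^{-1/2}\|g\|^{1/2}\|g\|_{H^1}^{1/2},
\end{equation}
where the last term accounts for the boundary values of $g$. Finally, the Poisson
formula gives the kernel of $C_k$. For $|s|\le K\ell/2$ and every $N$,
\begin{equation}\label{ker}
C_k(y+s/K,y)=K\gamma(y,k/K,s)+O\big((1+|s|)^{-N}\big),\qquad
\gamma(y,\xi,s)=\frac1{2\pi}\int a^2e^{is\eta}d\eta~.
\end{equation}
Note that $\gamma(y,0,\cdot)$ is even and has integral zero. Also, as
$K\to\infty$, uniformly in $y$,
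\begin{equation}\label{riem}
\sum_{k\ge1}\int\frac{e^{-k|s|/K}}{2k}\,\gamma(y,k/K,s)\,ds
=\frac1{2\pi K}\sum_{k\ge1}\int\frac{a(y,k/K,\eta)^2}{(k/K)^2+\eta^2}\,d\eta
\longrightarrow\eps(y).
\end{equation}

\section{The law summed over a level of the velocity}\label{s:sum}
{\it\small In the trace formula, each fixed $k$ contributes nothing in the
limit. For large $k$, we can replace $L_k$ by $U$, uniformly in the friction.}

\subsection{Fixed wave numbers}
\begin{lemm}\label{le:fixed}
Fix $k$ and a trace class operator $B$. Let $K\to\infty$, with $\alpha K\to0$ or
$\alpha K\to\infty$. Then $\tr(BC_k)\to0$ and $2\alpha\tr(B\Pi_k)\to0$.
\end{lemm}
\begin{demo}
By (\ref{A}) and (\ref{Astar}), $A^*\to0$ strongly. This gives the first limit.
The operators $2\alpha\Pi$ are positive and uniformly bounded. So, for the second
limit, it suffices to prove that
\[ q(g):=2\alpha\langle\Pi g,g\rangle
=2\alpha\int_0^\infty e^{-2\alpha t}\|A^*e^{iktL^*}g\|^2dt\longrightarrow0 \]
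for $g$ in a set whose span is dense.

Suppose that $\alpha K\to\infty$, and let $g\in H^1(Y)$. The operator $L^*$ is
bounded on $H^1$. The commutator
$[\pa_y,L^*]=U'-\pa_yGQ+G\pa_yQ-GQ'$ is bounded on $L^2$, because
$G\pa_y=-(\pa_yG)^*$ on $H^1$. By Duhamel's formula,
$\|e^{itL^*}g\|_{H^1}\lesssim1+|t|$. At $t=s/\alpha$, with $s$ fixed, this is
$o(K)$. We conclude by (\ref{Astar}) and dominated convergence in $s$.

Suppose that $\alpha K\to0$. Write $L^*=THT^{-1}$ with $H$ self-adjoint. By Lemma
\ref{le:sc}, $H$ has no singular continuous spectrum. So we may take $g=Tg_0$,
where $g_0$ is an eigenvector of $H$ or has a spectral measure with bounded
density. In the first case, $q(g)=\|A^*g\|^2\to0$. In the second case,
Plancherel's formula gives
$\int|\langle e^{itL^*}g,h\rangle|^2dt\lesssim\|h\|^2$ for all $h$. Summing over
the columns $h$ of $A$, we get $q(g)\lesssim\alpha\|A\|_2^2\lesssim\alpha K$.
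\end{demo}

\subsection{Large wave numbers}
Let $\Pi^0$ be the covariance obtained when $L$ is replaced by $U$. Its kernel is
\begin{equation}\label{Pi0}
\Pi^0(y',y)=\frac{C(y',y)}{2\alpha+ik(U(y')-U(y))}~.
\end{equation}
Given $P\in C_c^\infty({\cal R})$, put $p=P(U)$, $\PP=P(L)$ and
\[ N=G^{1/2}\PP\Pi\PP^*G^{1/2},\qquad N^0=G^{1/2}p\Pi^0pG^{1/2},\qquad
E_k=\min\Big(\frac K{k^2},\frac1{\alpha k}\Big). \]
Note that $E_k\ge k^{-2}$, and that $\|\PP-p\|\lesssim k^{-2}$ by Lemma \ref{le:B}.

\begin{lemm}\label{le:large}
There is $k_0$, independent of $\alpha$ and $K$, such that for $k\ge k_0$
\[ \|N^0\|_1\lesssim E_k,\qquad \|N-N^0\|_1\lesssim E_k/k~. \]
\end{lemm}
\begin{demo}
For $z=c+i\alpha/k$, put $Z(c)=G^{1/2}(L-z)^{-1}\PP A$ and
$Z^0(c)=G^{1/2}(U-z)^{-1}pA$. By Plancherel's formula in time,
$N=\frac1{2\pi k}\int ZZ^*dc$, and likewise for $N^0$. Let
$|||Z|||^2=\frac1{2\pi k}\int\|Z\|_2^2\,dc$. By Cauchy--Schwarz, it suffices to prove
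\begin{equation}\label{ZZ}
|||Z^0|||^2\lesssim E_k,\qquad |||Z-Z^0|||^2\lesssim E_k/k^2 .
\end{equation}
Let $J\subset{\cal R}$ be a compact neighbourhood of the support of $P$.

For $c\notin J$, all the derivatives of $P/(\cdot-z)$ are $O((1+|c|)^{-1})$.
Apply Lemma \ref{le:B} to this function, and use $\|G^{1/2}\|_2^2\lesssim1/k$.
These values of $c$ contribute $O(k^{-2})$ and $O(k^{-6})$ to the two left hand
sides of (\ref{ZZ}).

For $c\in J$, we observe that every bounded operator $D$ satisfies
\begin{equation}\label{D}
|||{\bf 1}_J\,G^{1/2}(U-z)^{-1}DA|||^2\lesssim\|D\|^2E_k~.
\end{equation}
Indeed, the bound $K/k^2$ is (\ref{smooth}) summed over the columns of $DA$. The
left hand side is also at most
$\int_0^\infty e^{-2\alpha t}\|G^{1/2}e^{-iktU}DA\|_2^2dt\lesssim\|D\|^2/(\alpha k)$.
Now, by (\ref{res}),
\[ Z-Z^0=\big((1-W(z))^{-1}-1\big)G^{1/2}(U-z)^{-1}\PP A
+G^{1/2}(U-z)^{-1}(\PP-p)A~, \]
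and $\|W(z)\|\lesssim1/k$ by Lemma \ref{le:cauchy}. For $k$ large, (\ref{ZZ})
follows from (\ref{D}).
\end{demo}

\subsection{Main result}
\begin{theo}\label{th:sum}
Let $\varphi\in C_c^\infty({\cal R})$. As $\alpha\to0$ and $K\to\infty$,
\[ \int_Y\varphi(U)\,U'\tau\,dy\longrightarrow
\begin{cases}
\displaystyle\int_Y\varphi(U)\,\eps\,dy&\text{if }\alpha K\to0,\\[3mm]
\displaystyle\int_Y\varphi(U)\,(\eps-\eps_0)\,dy&\text{if }\alpha K\to\infty.
\end{cases} \]
\end{theo}
\begin{demo}
Let $F'=\varphi$ and $\vartheta=\varphi(U)$, and choose $P=1$ near the support of
$\varphi$. Denote by $d_k$ the $k$-th term of (\ref{exact}).

{\it Reduction to pure transport.} By Lemma \ref{le:B} and (\ref{comm}), $B_F$
differs from both $p\vartheta Gp$ and $\PP^*\vartheta G\PP$ by $O_1(k^{-2})$. We
have $\vartheta G=G^{1/2}XG^{1/2}$ with $X=G^{-1/2}\vartheta G^{1/2}$. Here
$\|X\|\lesssim1$, because multiplication by $\vartheta$ is uniformly bounded for
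the norm $(\|\psi'\|^2+k^2\|\psi\|^2)^{1/2}$. Since $\alpha E_k\le1/k$, Lemma
\ref{le:large} and (\ref{A}) give, for $k\ge k_0$,
\[ d_k=\tr\big(p\vartheta Gp\,(C-2\alpha\Pi^0)\big)+O(k^{-2}). \]
By (\ref{Pi0}), the trace equals
\[ \iint\vartheta(y)p(y')\,G(y,y')\,C(y',y)\;
m\Big(\frac{k(U(y')-U(y))}{2\alpha}\Big)dy\,dy',\qquad m(w)=\frac{iw}{1+iw}~. \]

{\it Freezing the shear.} For $y$ in the support of $\vartheta$, we have
$G(y,y')=e^{-kd(y,y')}/2k+O(e^{-c_1k})$ with $c_1>0$. Put $y'=y+s/K$ and use
(\ref{ker}). We have $p(y')=1+O(|s|/K)$. Since $U'(y)\neq0$, $|m|\le1$ and
$|wm'(w)|\le1$, replacing $U(y')-U(y)$ by $U'(y)s/K$ changes $m$ by $O(|s|/K)$.
The total error is $O(e^{-c_1k}+1/(kK))$, and only $k\lesssim K$ contributes.
Therefore $d_k=e_k+O(k^{-2})$ for $k\ge k_0$, where
\[ e_k=\int_Y\vartheta(y)\int_\R\frac{e^{-k|s|/K}}{2k}\,\gamma(y,k/K,s)\;
m\Big(\frac{kU'(y)s}{2\alpha K}\Big)ds\,dy~. \]
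For fixed $k$, $d_k\to0$ by Lemma \ref{le:fixed}. Also $e_k\to0$, because the
factor $m$ tends to $1$ or to $0$, and $\int\gamma(y,0,s)ds=0$. By dominated
convergence, $\sum_k(d_k-e_k)\to0$.

{\it Summation.} Write $m(w)=1-(1+iw)^{-1}$. By (\ref{riem}), the term $1$
contributes $\int\vartheta\eps$ to the limit of $\sum e_k$. The other term
contributes minus the integral of $\vartheta$ against
\[ \Sigma(y)=\sum_{k\ge1}\frac1{2k}\,\Phi\Big(y,\frac kK,\frac k{\alpha K}\Big),
\qquad
\Phi(y,\xi,\kappa)=\int\frac{e^{-\xi|s|}\gamma(y,\xi,s)}{1+i\kappa U'(y)s/2}\,ds~. \]
Since $\Phi(y,0,0)=0$, we have
$|\Phi(y,\alpha\kappa,\kappa)|\lesssim\min(\kappa,\kappa^{-1/2})$ on the support
of $\vartheta$. If $\alpha K\to0$, this gives $\Sigma=O((\alpha K)^{1/2})\to0$.
If $\alpha K\to\infty$, then $\Sigma$ is a dominated Riemann sum, and it tends
boundedly to $\int_0^\infty\Phi(y,0,\kappa)\,d\kappa/2\kappa$. With
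$\lambda=\kappa|U'(y)|/2$,
\[ \Phi(y,0,\kappa)=\int\frac{\gamma(y,0,s)}{1+\lambda^2s^2}\,ds
=\int_0^\infty a(y,0,\eta)^2\,\frac{e^{-\eta/\lambda}}\lambda\,d\eta~. \]
As $\int_0^\infty\lambda^{-2}e^{-\eta/\lambda}d\lambda=1/\eta$, the limit of
$\Sigma(y)$ is $\eps_0(y)$.
\end{demo}

If $U$ is monotone, every test function on $\Yr$ is of the form $\varphi(U)U'$.
Hence:
\begin{coro}
For a stable shear flow or vortex with $U$ monotone, $\tau\to\eps/U'$ in
${\cal D}'(\Yr)$ if $\alpha K\to0$. If $\alpha K\to\infty$, the limit is
$(\eps-\eps_0)/U'$, which is zero for an isotropic force.
\end{coro}

\section{The case of several streamlines with the same velocity}\label{s:several}
{\it\small We now test the force $-\tau'$ against functions which are not
functions of $U$. The result depends on whether $a$ vanishes near $\xi=0$.}

\subsection{Localisation in velocity}
\begin{lemm}\label{le:loc}
Let $\chi\in C_c^\infty(\Yr)$, and choose $P=1$ near $U({\rm supp}\,\chi)$. For
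$k\ge k_0$,
\[ |\tau_k(\chi)|\lesssim K/k^2,\qquad
\tau_k(\chi)=ik\tr\big(p[G,\chi]p\,\Pi^0\big)+O(Kk^{-3}+k^{-2}). \]
\end{lemm}
\begin{demo}
By (\ref{B}) and $\chi p=\chi$,
\[ \mathfrak d(\chi B_P)=\chi(G\PP-pG)+G\chi(p-\PP)=[G,\chi](1-\PP). \]
Taking adjoints, $\mathfrak d(B_P^*\chi)=(1-\PP^*)[G,\chi]$. Since $\PP$ commutes
with $L$, the operator $B=\chi B_P+B_P^*\chi\PP$ satisfies
\[ \mathfrak dB=[G,\chi]-\PP^*[G,\chi]\PP~. \]
Moreover $B=O_1(k^{-2})$, because $\chi P'(U)=0$. By (\ref{G}) and (\ref{comm}),
$ik[G,\chi]=G^{1/2}XG^{1/2}$ with $\|X\|\lesssim1$. So (\ref{lyap}) and (\ref{A})
give $\tau_k(\chi)=\tr(XN)+O(k^{-2})$. We conclude by Lemma \ref{le:large}.
\end{demo}

\subsection{Forces which avoid the perpendicular direction}
\begin{theo}\label{th:local}
Assume that $a$ vanishes near $\xi=0$. Then $\tau'\to(\eps/U')'$ in
${\cal D}'(\Yr)$ as $\alpha\to0$ and $K\to\infty$, with no relation between
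$\alpha$ and $K$.
\end{theo}
\begin{demo}
Only $k\asymp K$ contributes. By Lemma \ref{le:loc}, $\int\chi'\tau$ equals, up to
$O(1/K)$,
\[ \sum_k\iint p(y)p(y')\,G(y,y')\,C(y',y)\,
\frac{\chi(y')-\chi(y)}{U(y')-U(y)-2i\alpha/k}\,dy\,dy'. \]
Split the integral by a fixed smooth cut-off near the diagonal, on whose support
$|U(y')-U(y)|\gtrsim d(y,y')$ for $y\in{\rm supp}\,p$.

Away from the diagonal, $G$ and $\pa_{y'}G$ are exponentially small in $K$, while
$C$ and $\pa_{y'}C$ are $O(K^2)$. By (\ref{cauchy}), applied in $y'$, this part
tends to $0$ uniformly in $\alpha$.

Near the diagonal, the quotient is bounded. At $y'=y+s/K$, with $s\ne0$ fixed, it
tends to $\chi'(y)/U'(y)$, uniformly for $k\asymp K$. By (\ref{ker}),
(\ref{riem}) and dominated convergence, the sum tends to $\int\chi'\eps/U'$.
\end{demo}

\subsection{The exchange between two streamlines}
Assume now that $Q>0$. Let $I\subset{\cal R}$ be an open interval of values which
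are taken exactly twice, at $y_1(c)$ and $y_2(c)$. The shears at these points
have opposite signs, and we label them so that $U'(y_1)>0>U'(y_2)$. Let $S_k(c)$
be the $2\times2$ scattering matrix of Appendix B. Put
\[ \rho(c)=\sum_{k\ge1}|S_k(c)_{12}|^2,\qquad n(y)=\frac{\sigma(y)}{Q(y)|U'(y)|}~. \]
The function $\rho$ does not depend on the force.

\begin{theo}\label{th:res}
The function $\rho$ is locally integrable and almost everywhere positive on $I$.
Let $\chi\in C_c^\infty(U^{-1}(I))$. As $K\to\infty$ and $\alpha K\to0$,
\begin{equation}\label{exch}
\frac1K\int_Y\chi'\tau\,dy\longrightarrow
\int_I\big(\chi(y_1)-\chi(y_2)\big)\big(n(y_1)-n(y_2)\big)\rho(c)\,dc~.
\end{equation}
\end{theo}
\begin{demo}
Fix $k$. The operator $H=Q^{-1/2}LQ^{1/2}$ is self-adjoint, and
$\mathfrak d(\chi/Q)=[G,\chi]$. With $h_l=Q^{-1/2}g_{kl}$, Equation (\ref{lyap}) gives
\[ \frac{\tau_k(\chi)}K=\frac1{K\ell}\sum_l\int_0^\infty2e^{-2s}
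\Big(\langle\chi h_l,h_l\rangle-
\langle\chi e^{-iksH/\alpha}h_l,e^{-iksH/\alpha}h_l\rangle\Big)ds~. \]
The bracket is bounded, and vanishes unless $|l|\lesssim K$. If $l/K\to\eta\ne0$,
then $e^{-ily}h_l\to Q^{-1/2}a(\cdot,0,\eta)$ uniformly, and
$ks/(\alpha|l|)\to\infty$ for $s>0$. So Lemma \ref{le:scat} gives the limit of the
bracket. The sum $\frac1{K\ell}\sum_l$ becomes $\frac1{2\pi}\int d\eta$. By
dominated convergence, $\tau_k(\chi)/K$ tends to the right hand side of
(\ref{exch}), with $\rho$ replaced by $|S_k(c)_{12}|^2$.

By Lemma \ref{le:loc}, $|\tau_k(\chi)|/K\lesssim k^{-2}$ for $k\ge k_0$. Apply this
first to a function $\chi\ge0$ supported in $y_1(I)$, and to an auxiliary force
supported in $y_1(I)$, with $n\ge1$ on the support of $\chi$. We find that
$\rho\in L^1_{\rm loc}(I)$. For the given force and the given $\chi$, the same
bound allows us to sum the limits over $k$. This proves (\ref{exch}). The
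positivity of $\rho$ follows from Lemma \ref{le:pos}.
\end{demo}

\subsection{Application: a single jet}
\begin{coro}\label{co:jet}
Let $Y$ be the circle. Assume that $U$ has exactly two critical points and that
$Q=\beta-U''>0$. Let the force be homogeneous, isotropic and non-zero. Let
$K\to\infty$ and $\alpha K\to0$.
\begin{itemize}
\item If $U$ is symmetric about its maximum, then $\tau\to\eps/U'$ in ${\cal D}'(\Yr)$.
\item If it is not, then $\tau'/K$ has a non-zero limit in ${\cal D}'(\Yr)$.
\end{itemize}
\end{coro}
\begin{demo}
In the symmetric case, put the maximum at $y=0$. The fields $\psi(x,-y)$ and
$\psi(x,y)$ have the same law, so $U'\tau$ is even. Every even test function on
$\Yr$ is a function of $U$, and Theorem \ref{th:sum} applies.

In general, Theorem \ref{th:res} applies with $I=\,]\min U,\max U[$, and $\sigma$
is a positive constant. Suppose that the limit of $\tau'/K$ is zero. Then $Q|U'|$
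takes the same value at $y_1(c)$ and $y_2(c)$ for all $c\in I$. Put
$w_j(c)=|U'(y_j(c))|$, so that $U''(y_j)=w_jw_j'$. We get
\[ (w_1^3-w_2^3)'=3\beta(w_1-w_2). \]
Here $\beta>0$, because it is the mean value of $Q$. So $(w_1^3-w_2^3)^2$ is
non-decreasing. It tends to $0$ as $c\to\max U$, hence $w_1=w_2$. Then $y_1+y_2$
is constant, and $U$ is symmetric.
\end{demo}

\begin{exem}
Take $\ell=2\pi$, $U=\cos y+\frac1{10}\sin2y$ and $\beta=2$. There are exactly two
critical points, and they are not antipodal, so $U$ is not symmetric. With a
homogeneous isotropic force, the flux diverges if $\alpha K\to0$. If
$\alpha K\to\infty$, Theorem \ref{th:sum} gives the limit $0$ instead of
$\int\varphi(U)\eps$. The law (\ref{law}) fails for both orders of the limits.
\end{exem}

\section{Appendix A: resolvent estimates}
{\it\small Near a regular value, $U$ is a coordinate, and the resolvent of $U$ is
a Cauchy integral.}

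\medskip
For $\Im z>0$, put
\[ {\cal C}_h(z)=\int_Y\frac{h\,dy}{U-z},\qquad W(z)=G^{1/2}\frac Q{U-z}G^{1/2}. \]
The resolvent identity gives
\begin{equation}\label{res}
(1-W(z))\,G^{1/2}(L-z)^{-1}=G^{1/2}(U-z)^{-1}.
\end{equation}

\begin{lemm}\label{le:cauchy}
Let $J\subset{\cal R}$ be compact. For $z=c+i\delta$, with $c\in J$ and $\delta>0$,
\begin{gather}
|{\cal C}_h(z)|\lesssim\|h\|^{1/2}\|h\|_{H^1}^{1/2},\qquad
\|W(z)\|\lesssim1/k,\label{cauchy}\\
\int_J\|G^{1/2}(U-c-i\delta)^{-1}g\|^2dc\lesssim k^{-1}\|g\|^2.\label{smooth}
\end{gather}
The function ${\cal C}_h$ is $\frac12$-H\"older in $z$, with constant
$O(\|h\|_{H^1})$. As $\delta\to0$, we have
${\cal C}_h(c+i\delta)-{\cal C}_h(c+i0)=o(\delta^{1/2})$, uniformly for $h$ in a
compact subset of $H^1$.
\end{lemm}
\begin{demo}
All the statements about $h$ and $g$ are clear if these functions are supported
away from $U^{-1}(J)$. By a partition of unity, we may assume that they are
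supported in a compact arc of $\Yr$.

Taking $U$ as a coordinate, we get ${\cal C}_h(z)=\int_0^\infty e^{isz}\tilde h(s)ds$,
with $\|\tilde h\|\lesssim\|h\|$ and $\|s\tilde h\|\lesssim\|h\|_{H^1}$. The first
bound and the H\"older estimate follow from Cauchy--Schwarz. For smooth $h$, the
increment is $O(\delta)$, and the $o(\delta^{1/2})$ bound follows by density.

If $\psi_j=G^{1/2}g_j$ with $\|g_j\|=1$, then $\|\psi_j\|\le1/k$, $\|\psi_j'\|\le1$
and $\|\psi_j\|_\infty\lesssim k^{-1/2}$. So $h=Q\psi_1\bar\psi_2$ satisfies
$\|h\|\lesssim k^{-3/2}$ and $\|h\|_{H^1}\lesssim k^{-1/2}$. Since
$\langle Wg_1,g_2\rangle={\cal C}_h$, we get $\|W\|\lesssim1/k$.

Finally, expanding in eigenfunctions of $G$ and using Plancherel's formula,
\[ \int_\R\|G^{1/2}e^{-itU}g\|^2dt=2\pi\int G(y,y)\frac{|g(y)|^2}{|U'(y)|}\,dy
\lesssim k^{-1}\|g\|^2 . \]
Plancherel's formula in $t$ gives (\ref{smooth}).
\end{demo}

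The next proof adapts the classical argument which identifies the exceptional
points of the resolvent with eigenvalues (see \cite{Ya}). Stability replaces
self-adjointness.

\begin{lemm}\label{le:sc}
The self-adjoint operator to which $L_k$ and $L_k^*$ are similar has no singular
continuous spectrum.
\end{lemm}
\begin{demo}
By Lemma \ref{le:cauchy}, the compact operators $W(z)$ extend continuously in norm
to $z=c+i0$, $c\in{\cal R}$. Suppose that $1-W(c+i0)$ is invertible. By
(\ref{res}), $G^{1/2}(L-z)^{-1}G^{1/2}$ is bounded near $c$ for $\Im z>0$. By
complex conjugation, the same holds for $\Im z<0$. The range of $G^{1/2}$ is
dense, so Stone's formula shows that the spectrum is absolutely continuous near
$c$. It remains to prove that any other $c\in{\cal R}$ is an eigenvalue, since
the singular spectrum is then carried by a countable set.

Let $g=W(c+i0)g\ne0$, $\psi=G^{1/2}g$ and $\zeta_\delta=Q\psi/(U-c-i\delta)$. We have
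\[ \langle G\zeta_\delta-\psi,w\rangle={\cal C}_h(c+i\delta)-{\cal C}_h(c+i0),
\qquad h=Q\psi\,\overline{Gw}~. \]
For $\|w\|\le1$, these $h$ lie in a compact subset of $H^1$. Hence
$\|G\zeta_\delta-\psi\|=o(\delta^{1/2})$. Now
$(L-c-i\delta)\zeta_\delta=Q(\psi-G\zeta_\delta)$ and
$\|(L-c-i\delta)^{-1}\|\le M/\delta$. Therefore
\[ 0=\lim_{\delta\to0}\delta\|\zeta_\delta\|^2
=\pi\sum_{U(y)=c}\frac{|Q\psi(y)|^2}{|U'(y)|}~. \]
By Hardy's inequality, $\zeta_0=Q\psi/(U-c)$ belongs to $L^2$, and it is the limit
of $\zeta_\delta$. So $G\zeta_0=\psi\ne0$ and $L\zeta_0=c\zeta_0$.
\end{demo}

\section{Appendix B: scattering between streamlines}
{\it\small Here $k$ is fixed and $Q>0$. A wave with a large wave number in $y$ is
unwound by the shear near one streamline, and part of it is wound up again near
the other one.}

\subsection{The scattering matrix}
We have $H=U-\Gamma^*\Gamma$, where $\Gamma=G^{1/2}Q^{1/2}$ is Hilbert--Schmidt.
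Multiplication by $U$ has an absolutely continuous spectrum. It is diagonalised by
\[ ({\cal F}h)(c)=\big(|U'(y)|^{-1/2}h(y)\big)_{y\in U^{-1}(c)}~. \]
We use two results of the scattering theory of trace class perturbations
\cite[Chapters 5--7]{Ya}.
\begin{itemize}
\item (Kato--Rosenblum) The strong limits
$\Omega_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itU}$ exist. They are isometries with
the same range, and $H\Omega_\pm=\Omega_\pm U$. So $S=\Omega_+^*\Omega_-$ is
unitary, and ${\cal F}S{\cal F}^{-1}$ is the multiplication by a unitary matrix $S(c)$.
\item (Stationary representation) Put $\Lambda(c)g=({\cal F}\Gamma^*g)(c)$, and note
that $\Gamma(U-z)^{-1}\Gamma^*=W(z)$. For almost every $c$,
\begin{equation}\label{stat}
S(c)=1+2\pi i\,\Lambda(c)\big(1-W(c+i0)\big)^{-1}\Lambda(c)^* .
\end{equation}
\end{itemize}
For $c\in I$, unitarity gives $|S_{12}|^2=|S_{21}|^2=1-|S_{11}|^2=1-|S_{22}|^2$.

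\begin{lemm}\label{le:scat}
Let $b\in L^2(Y)$, $h=be^{ily}$ and $\chi\in C_c^\infty(U^{-1}(I))$. If
$l\to+\infty$ and $t/l\to+\infty$, then
\[ \langle\chi h,h\rangle-\langle\chi e^{-itH}h,e^{-itH}h\rangle\longrightarrow
\int_I\big(\chi(y_1)-\chi(y_2)\big)|S_{12}|^2\,\frac{|b(y_1)|^2}{|U'(y_1)|}\,dc~. \]
If $l\to-\infty$ and $t/|l|\to+\infty$, the same holds with $y_1$ and $y_2$ exchanged.
\end{lemm}
\begin{demo}
We treat $l\to+\infty$. By density, we may assume that $b\in C_c^\infty(\Yr)$.
Write $h=h^1+h^2$, where $h^1$ is supported in $\{U'>0\}$ and $h^2$ in $\{U'<0\}$.

For $r\ge0$, the phase $ly-rU$ has a derivative $\gtrsim l+r$ on the support of
$h^2$, and its higher derivatives are $O(r)$. Since $G$ maps $L^2$ to $H^2$, two
integrations by parts give $\|\Gamma^*\Gamma e^{-irU}h^2\|\lesssim(l+r)^{-2}$.
Integrating in $r$ (Cook's method), we get $\Omega_+h^2=h^2+O(1/l)$. Using
$r\le0$, we get in the same way $\Omega_-h^1=h^1+O(1/l)$. Hence
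\[ e^{-itH}h=\Omega_+e^{-itU}h^++o(1),\qquad h^+=Sh^1+h^2 . \]

The function $h^+$ is a finite sum of terms $\tilde be^{il\theta}$. Here
$\tilde b\in L^2$ is independent of $l$ and lives on one component of $\Yr$. The
function $\theta$ is $U$ followed by a branch of $U^{-1}$, and it is smooth on
that component. Approximate $\tilde b$ by a test function. For $r\ge t\gg l$, the
phase $l\theta-rU$ has a derivative of size $r$ on its support. The same argument
then gives $(\Omega_+-1)e^{-itU}h^+\to0$. Therefore
\[ \langle\chi e^{-itH}h,e^{-itH}h\rangle=\langle\chi h^+,h^+\rangle+o(1). \]
With $b_j=|U'(y_j)|^{-1/2}b(y_j)$, we have on $I$
\[ {\cal F}h^+=\big(S_{11}b_1e^{ily_1},\ S_{21}b_1e^{ily_1}+b_2e^{ily_2}\big). \]
Since $(y_1-y_2)'>0$, the cross term in $\langle\chi h^+,h^+\rangle$ tends to $0$,
by the Riemann--Lebesgue lemma. The other terms give the result.
\end{demo}

\subsection{The two streamlines are coupled}
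\begin{lemm}\label{le:pos}
For almost every $c\in I$, we have $S_k(c)_{12}\ne0$ for all large $k$.
\end{lemm}
\begin{demo}
Fix $c$ such that (\ref{stat}) holds for all $k$. Then $S_{12}$ is a non-zero
multiple of $\psi(y_1)$, where
$\psi=G^{1/2}(1-W(c+i0))^{-1}G^{1/2}\delta_{y_2}$. This function belongs to $H^1$,
vanishes on $\pa Y$, and solves
\[ -\psi''+k^2\psi-\frac{Q\psi}{U-c-i0}=\delta_{y_2}~. \]
In particular $\psi\not\equiv0$. On each component of $Y\setminus\{y_1,y_2\}$, the
equation is homogeneous and has real coefficients. For $w$ in the space $H^1_0$
of such a component, Hardy's inequality gives
$\int|w|^2/|U-c|\lesssim\|w\|\,\|w'\|$. So the form
\[ \int\Big(|w'|^2+k^2|w|^2-\frac{Q|w|^2}{U-c}\Big)dy \]
is positive definite there when $k$ is large.

Suppose that $\psi(y_1)=0$. Multiply $\psi$ by a constant of modulus one so that
$\psi(y_2)\ge0$. On each component, test the equation against $\Im\psi$, and then
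against the negative part of $\psi$. Both belong to $H^1_0$, so $\psi$ is real and
non-negative on $Y$.

Near $y_1$, we have $\psi/(U-c)\in L^2$, so $\psi$ is $C^1$. It has a minimum at
$y_1$, hence $\psi'(y_1)=0$. The equation gives
$|\psi''(y)|\lesssim\sup_{[y_1,y]}|\psi'|$ near $y_1$. By Gronwall's lemma,
$\psi=0$ near $y_1$, and so on an arc joining $y_1$ to $y_2$. Thus $\psi(y_2)=0$.
Then $\psi$ belongs to $H_0^1$ of each component, and the positivity of the form
gives $\psi\equiv0$. This is a contradiction.
\end{demo}

\end{document}
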